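\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\def\1{\mathbf{1}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\Cov{\mathrm{Cov}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Optimal strong mixing rates for time series with exogenous covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every strong mixing rate of a covariate process, we determine the rate that it guarantees for a Markov chain driven by these covariates under a random Doeblin condition. If the covariates have mixing coefficients at most $e^{-\phi_k}$, the lag at which those of the response reach the level $e^{-s}$ is, in the worst case, of order $s(1+\sum_{k:\phi_k<s}1/\phi_k)$. In particular, polynomial rates are transferred without loss, and geometric mixing of the response is guaranteed if and only if $\sum_k1/\phi_k<\infty$. A geometric rate $e^{-\lambda n}$ becomes $e^{-\lambda n/\log_2n}$, and neither the logarithm nor the constant $\lambda$ can be improved. The lower bounds hold for a binary logistic autoregression. They rest on a construction of stationary mixing sequences with long runs, based on Poisson intensities of both signs. The same results hold for iterated random maps on a finite set.
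\end{abstract}

\section{Introduction}
Autoregressive models for categorical data are seldom used without external regressors; see \citet{FK} for the usual specifications. Inference for these models often requires the pair $V=(X,Y)$, formed by the regressors $X$ and the response $Y$, to be strongly mixing at a prescribed rate. Since the regressors are usually left unmodelled, one would like to assume only a bound on their own mixing coefficients $\alpha_X$. The question is then which rate this bound guarantees for $\alpha_V$.

\citet{T} gave a first answer for Markov chains in random environments satisfying a Doeblin condition with a random constant, and for iterated random maps on a finite set. By Theorems 1 and 3 of that paper, $\alpha_X(n)=O(n^{-\kappa})$ with $\kappa>1$ implies $\alpha_V(n)=O(n^{1-\kappa'})$ for all $\kappa'<\kappa$, and a geometric decay of $\alpha_X$ implies $\alpha_V(n)=O(e^{-c\sqrt n})$. \citet{L} sharpened the coupling step, and \citet{LT} covered general drift and small set conditions. The best bounds we know are in Theorem 2.8 of \citet{LRT}, whose models include the one-step Doeblin case. These authors obtain $O(n^{-\kappa}\log^\kappa n)$ for polynomial rates and $O(e^{-cn/(\log n\log\log n)})$ for geometric rates, and they show that stretched exponential rates are preserved. Under a much stronger condition of $\psi$-mixing type on the environment, \citet{H} obtains exponential bounds. We are not aware of any lower bound other than the trivial one, $\alpha_V\geq\alpha_X$.

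It is natural to hope that the logarithms are artefacts, and that $\alpha_V(n)\leq C\alpha_X(\lfloor cn\rfloor)+Ce^{-cn}$ in general. We show that this is true for polynomial rates and false for geometric ones, and we find the correct bound for every rate.

Let us fix the notation. For a stationary process $(V_t)_{t\in\Z}$ and $n\geq1$,
$$\alpha_V(n)=\sup\left\{|\P(A\cap B)-\P(A)\P(B)|:\ A\in\sigma(V_t:t\leq0),\ B\in\sigma(V_t:t\geq n)\right\}.$$
Writing a variable $U\in[0,1]$ as $\int_0^1\1_{U>v}\,dv$, one sees that $\alpha_V(n)$ also bounds the covariance of any two $[0,1]$-valued variables measurable with respect to these two sigma-fields. We set $d_{TV}(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$, and $\beta_V(n)$ is the distance $d_{TV}$ between the law of $((V_t)_{t\leq0},(V_t)_{t\geq n})$ and the product of its two marginals. Then $\alpha_V\leq\beta_V$, and the $\beta$-coefficient of a countable family of independent processes is at most the sum of their $\beta$-coefficients.

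We call \emph{rate} any non-increasing sequence $a=(a_k)_{k\geq1}$ in $[0,1/4]$ tending to $0$. We put $\phi_k=\log(1/a_k)\in[\log4,\infty]$ and
$$G(s)=\#\{k:\phi_k<s\},\qquad\Sigma(s)=\sum_{k:\,\phi_k<s}\frac1{\phi_k},\qquad N_a(s)=s\left(1+\Sigma(s)\right).$$
Thus $a_k\leq e^{-s}$ exactly when $k>G(s)$, and $G(s)\leq s\Sigma(s)$. Our main results, Theorems \ref{upper} and \ref{lower}, say that if the covariates mix at rate $a$, the lag needed by the pair to reach the level $e^{-s}$ is of order $N_a(s)$ in the worst case. For geometric rates we obtain the exact constant in the exponent. For other rates the lag is determined up to a constant factor only.

Both directions revolve around the probability $u(n)$ that the chain fails to forget its initial state during $n$ steps. Removing a gap of length $k$ from the time interval gives
\begin{equation}\label{two}
u(p+k+q)\leq u(p)u(q)+a_{k+1},\qquad p,k,q\geq0.
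\end{equation}
The upper bound follows by iterating (\ref{two}) dyadically, with a gap adapted to each scale. Recursions of this kind are classical for mixing sequences, see \citet{BD} and \citet{MPR}. For geometric rates, the order $n/\log n$ in the upper bound, though not the constant, could also be derived from Corollary 12 of \citet{MPR}. Our main contribution is the converse: we build stationary environments for which (\ref{two}) is essentially the only constraint on $u$.

Section \ref{s2} contains the upper bounds. In Section \ref{s3} we construct binary sequences with long runs, and in Section \ref{s4} we use them to prove the lower bounds. Section \ref{s5} deals with iterated random maps, and thereby with sequentially exogenous covariates. Three lemmas are proved in the Appendix.

\section{Mixing rates for Markov chains in random environments}\label{s2}
Let $E$ and $F$ be Polish spaces and $(P_x)_{x\in F}$ a family of Markov kernels on $E$, with $(x,y)\mapsto P_x(y,A)$ measurable. Given an $F$-valued process $X=(X_t)_{t\in\Z}$, we consider the dynamic
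\begin{equation}\label{dyn}
\P\left(Y_t\in A\mid X,Y_{t-1},Y_{t-2},\ldots\right)=P_{X_{t-1}}(Y_{t-1},A),\qquad t\in\Z.
\end{equation}
We write $V_t=(X_t,Y_t)$, $Q_{r,t}=P_{X_r}\cdots P_{X_{t-1}}$ and $Z_t=(X_t,\ldots,X_{t+m-1})$, where $m\geq1$ is fixed.

\begin{description}
\item[A1] $X$ is stationary and $\alpha_X(k)\leq a_k$ for all $k\geq1$, where $a$ is a rate.
\item[A2] There is a measurable function $\eta:F^m\to[0,1]$ such that $\rho:=1-\E\eta(Z_0)<1$ and, almost surely,
$$d_{TV}\left(Q_{0,m}(y,\cdot),Q_{0,m}(y',\cdot)\right)\leq1-\eta(Z_0)\quad\mbox{for all }y,y'\in E.$$
\end{description}

\begin{theo}\label{upper}
Under {\bf A1-A2}, equation (\ref{dyn}) has a stationary solution, unique in law, with the following properties.
\begin{enumerate}
\item There is a constant $C$, depending only on $m$, $\rho$ and $a$, such that for all $s\geq\log4$,
$$\alpha_V(n)\leq3e^{-s}\quad\mbox{as soon as}\quad n\geq s\left(C+5\Sigma(s)\right).$$
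In particular, $\alpha_V$ decays geometrically if $\sum_k1/\phi_k<\infty$.
\item Suppose that all $a_k$ are positive and that $k^{-\gamma}\phi_k$ is eventually non-increasing for some $\gamma\in(0,1)$. Then $\alpha_V(n)\leq3a_{\lfloor cn\rfloor}$ for some $c>0$ and all large $n$. In particular, for any $\kappa>0$, $\alpha_X(n)=O(n^{-\kappa})$ implies $\alpha_V(n)=O(n^{-\kappa})$.
\item If $\alpha_X(n)=O(e^{-\lambda n})$ with $\lambda>0$, then $\alpha_V(n)=O(e^{-\lambda n/\log_2n})$.
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item \citet{T} assumes that $Q_{0,m}(y,\cdot)\geq\eta(Z_0)\nu_{Z_0}$ for all $y$, where $\nu_z$ is a probability measure and $0<\eta<1$. This implies {\bf A2}.
\item The proof also improves the bounds of \citet{LRT} for the stationary versions of their models. Under the hypotheses of their Theorem 2.8, their Proposition 2.6 and Theorem 2.7 give the following facts, where $d$ is the metric of $E$. The law of $Y_t$ given $X$ is the limit of $Q_{t-n,t}(y_0,\cdot)$, and $\E d^\theta(y_0,Y_0)<\infty$ for some $\theta>0$. Moreover, for some $R>0$, $\varrho\in(0,1)$, $N\geq1$ and $\eta:F\to(0,1]$,
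$$d_{TV}\left(Q_{0,n}(y,\cdot),Q_{0,n}(y',\cdot)\right)\leq\1_{d(y,y')\geq R\varrho^{-\lfloor n/2\rfloor}}+\prod_{i=1}^{\lfloor\lceil n/2\rceil/N\rfloor}\left(1-\eta(X_{\lfloor n/2\rfloor+iN-1})\right).$$
Insert this in (\ref{transfer}) below. Bound the first term by Markov's inequality, and the second by Lemma \ref{double} applied to $u(j)=\E\prod_{i=1}^j(1-\eta(X_{iN}))$. This gives $\alpha_V(n)\leq4e^{-s}$ for $n\geq CN_a(s)$, hence the rates $n^{-\kappa}$ and $e^{-cn/\log n}$.
\end{enumerate}

\paragraph{Proof of Theorem \ref{upper}}
For $r\leq t$, let $\Delta_{r,t}$ be the minimum of $\prod_i(1-\eta(Z_{t_i}))$ over all families of disjoint blocks $[t_i,t_i+m)\subset[r,t)$, the empty product being $1$. It is a function of $X_r,\ldots,X_{t-1}$. Dobrushin's contraction coefficient is submultiplicative, so almost surely
\begin{equation}\label{dob}
d_{TV}(\mu Q_{r,t},\mu'Q_{r,t})\leq\Delta_{r,t}\quad\mbox{for all probability measures }\mu,\mu'.
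\end{equation}
The sequence $u(n)=\E\Delta_{0,n}$ is non-increasing and $u(m)=\rho$. It satisfies (\ref{two}), because $\Delta_{0,p+k+q}\leq\Delta_{0,p}\Delta_{p+k,p+k+q}$. By Lemma \ref{double}, $u(n)\to0$, so $\Delta_{t-n,t}$ decreases to $0$ almost surely.

Fix $y_0\in E$. By (\ref{dob}), $Q_{t-n,t}(y_0,\cdot)$ converges in total variation to a random measure $\pi_t$, which is a function of $(X_j)_{j<t}$ and satisfies $\pi_tP_{X_t}=\pi_{t+1}$. Given $X$, the Markov chain with marginals $\pi_t$ and transitions $P_{X_t}$ provides a stationary solution. By (\ref{dob}) again, $\pi_t$ is the law of $Y_t$ given $X$ for any solution, which proves uniqueness.

Next we show that, for $1\leq r\leq n$,
\begin{equation}\label{transfer}
\alpha_V(n)\leq\alpha_X(r)+\E\,d_{TV}\left(Q_{r,n}(Y_r,\cdot),Q_{r,n}(y_0,\cdot)\right).
\end{equation}
This is a version of Lemma 1.2 in \citet{L}. Let $A\in\sigma(V_t:t\leq0)$ and $B\in\sigma(V_t:t\geq n)$. By the Markov property,
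$$U:=\P\left(B\mid X,(Y_t)_{t\leq r}\right)=\int Q_{r,n}(Y_r,dy)h\left(y,(X_t)_{t\geq n}\right)$$
for some $[0,1]$-valued function $h$. Let $U'$ be the same integral with $y_0$ in place of $Y_r$. Then
$$|\Cov(\1_A,\1_B)|=|\Cov(\1_A,U)|\leq|\Cov(\P(A\mid X),U')|+\E|U-U'|.$$
Since $\P(A\mid X)$ is a function of $(X_t)_{t\leq0}$ and $U'$ is a function of $(X_t)_{t\geq r}$, we get (\ref{transfer}). Taking $r=G(s)+1$ and using (\ref{dob}),
\begin{equation}\label{red}
\alpha_V(n)\leq e^{-s}+u\left(n-G(s)-1\right),\qquad n>G(s).
\end{equation}
\begin{enumerate}
\item Combine (\ref{red}), the first part of Lemma \ref{double} and the bound $G(s)+1\leq s\Sigma(s)+s$.
\item Take $s=\phi_M$ with $M$ large. Then $s=O(M^\gamma)$, and $s/\phi_k\leq(M/k)^\gamma$ for $k_0\leq k\leq M$, where $k_0$ is fixed. Hence $N_a(s)=O(M)$ and point 1 applies. The polynomial case corresponds to $a_k=\min(1/4,Kk^{-\kappa})$.
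\item Take $a_k=\min(1/4,Ke^{-\lambda k})$, so that $G(s)=O(s)$. By (\ref{red}) and the second part of Lemma \ref{double}, $\alpha_V(n)\leq3e^{-s}$ when $n\geq\lambda^{-1}s\log_2s+C's$. For $s=\lambda n/\log_2n$, the right-hand side equals $n-(\log_2\log_2n-O(1))\,n/\log_2n$, which is at most $n$ for large $n$.$\square$
\end{enumerate}

\section{Stationary mixing sequences with long runs}\label{s3}
We now prove a converse to (\ref{two}). One should think of $L(s)$ as the length of a run that we want to have probability at least $e^{-s}$, and of $\Gamma(s)$ as the lag at which the dependence must fall to $e^{-s}$. Let $s_0>0$ and $L,\Gamma:[0,\infty)\to[0,\infty)$.

\begin{description}
\item[C1] $L$ is convex, vanishes exactly on $[0,s_0]$ and satisfies $L(s)\leq s^2$. The function $\Gamma$ is non-decreasing.
\item[C2] For all $s,s'\geq0$, $L(s+s')\leq L(s)+L(s')+\Gamma(s+s')$. Moreover $sL'(s)\leq L(s)+2\Gamma(s)$ for $s>0$, where $L'$ is the left derivative.
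\end{description}

\begin{prop}\label{runs}
For each $\delta\in(0,1/4]$ there is a number $s_*(\delta)$ with the following property. If {\bf C1-C2} hold with $s_0\geq s_*(\delta)$, there exists a stationary $\{0,1\}$-valued process $(\xi_t)_{t\in\Z}$ such that
\begin{enumerate}
\item $\P(\xi_1=\cdots=\xi_n=1)\geq e^{-s}$ whenever $1\leq n\leq L(s)$;
\item $\P(\xi_0=1)$ and $\beta_\xi(1)$ are at most $e^{-(1-\delta)s_0}$;
\item $\beta_\xi(k)\leq e^{-(1-\delta)s}$ whenever $k\geq(1+\delta)\Gamma(s)+2$.
\end{enumerate}
\end{prop}

\paragraph{Note.} A union of Poisson intervals cannot do this, since an interval of length $\ell$ creates dependence at lags of order $\ell$. We therefore accompany each interval with alternating terms, which cancel it exactly as soon as a short window inside it is left unobserved. The negative terms are paid for by shorter intervals, and {\bf C2} is what makes this possible. The description of binary processes by possibly signed intensities is taken from \citet{FGS}. The cancellation is the one behind the textbook examples of dependent variables all of whose proper subfamilies are independent.

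\paragraph{Proof of Proposition \ref{runs}}
Intervals are finite intervals of integers, $|I|$ is the number of points of $I$, and $[A]$ is the unit mass at a finite set $A\subset\Z$. We increase $s_*(\delta)$ several times, always independently of $L$ and $\Gamma$.

\medskip\noindent{\bf Step 1. Signed intensities.}
Let $\nu$ be a signed measure on the finite subsets of $\Z$ with $\sum_{A\ni t}|\nu(A)|<\infty$ for all $t$. The mass of $\emptyset$ is ignored. We call $\nu$ \emph{realizable} if there is a random set $S\subset\Z$ such that
\begin{equation}\label{void}
\P(S\cap D=\emptyset)=\exp\Big(-\sum_{A:\,A\cap D\neq\emptyset}\nu(A)\Big)\quad\mbox{for all finite }D.
\end{equation}
By inclusion-exclusion, (\ref{void}) determines the law of $S$. We need three facts.
\begin{itemize}
\item[(a)] A countable sum of realizable measures $\nu_j$ is realizable if $\sum_j\sum_{A\ni t}|\nu_j(A)|<\infty$ for all $t$. It suffices to take a union of independent sets.
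\item[(b)] A nonnegative $\nu$ is realizable. Indeed, $\theta[A]$ is realized by the set equal to $A$ with probability $1-e^{-\theta}$ and empty otherwise.
\item[(c)] Let $A$ be the disjoint union of nonempty sets $A_1,\ldots,A_r$. If $0\leq\theta_i\leq1$ and $0\leq p\leq\prod_i(\theta_i/2)$, then $\sum_i\theta_i[A_i]-p[A]$ is realizable.
\end{itemize}
To prove (c), let $\mu$ be the law realizing $\sum_i\theta_i[A_i]$. It gives $A$ the mass $\prod_i(1-e^{-\theta_i})\geq p\geq1-e^{-p}$. Hence $e^p\mu-(e^p-1)[A]$ is a probability measure on the subsets of $A$, and it satisfies (\ref{void}).

\medskip\noindent{\bf Step 2. Definition of $\nu$.}
For $\ell\geq1$, let $s_\ell>s_0$ be the solution of $L(s_\ell)=\ell$. Put $\psi(s)=s-s^{4/5}$ and
$$g_\ell=\min\left\{\ell,\lfloor(1+\delta)\Gamma(s_\ell)\rfloor+1\right\},\qquad p_\ell=e^{-\psi(s_\ell)},\qquad M_\ell=(\ell+1)^{2s_\ell^{1/4}}.$$
Since $\ell\leq s_\ell^2$, we have $\log(4\ell^3M_\ell)=O(s_\ell^{1/4}\log s_\ell)$ with an absolute constant. For $s_*$ large, $\ell^3M_\ell p_\ell\leq e^{-(1-\delta)s_\ell}/16$, and therefore
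\begin{equation}\label{tail}
\sum_{\ell:\,s_\ell>s}\ell M_\ell p_\ell\leq\frac18e^{-(1-\delta)s},\qquad s\geq0.
\end{equation}
An interval $I$ of length $\ell$ is called \emph{active} if $\ell/g_\ell\leq s_\ell^{1/4}$. In that case, let $w_I$ be the signed measure of Lemma \ref{alt} with $g=g_\ell$. Its total variation norm is at most $M_\ell$. We set
$$\nu=\sum_{I\ \mathrm{active}}p_{|I|}w_I.$$
This measure is translation invariant, and locally summable by (\ref{tail}).

To each interval $I$ of length $\ell$ we attach a family $\mathcal N_I$ of at most $M_\ell$ sets, each of them cut into intervals called \emph{pieces}.
\begin{itemize}
\item If $I$ is active, $\mathcal N_I$ consists of the nonempty sets $A$ with $w_I(A)=-1$. The pieces of $A$ are its maximal intervals.
\item If $I$ is not active, $\mathcal N_I=\{I\}$, with two pieces of lengths $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$.
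\end{itemize}
Note that $\mathcal N_I$ is empty if $g_\ell=\ell$, and in particular if $\ell=1$. By construction,
\begin{equation}\label{pos}
\nu+\sum_Ip_{|I|}\sum_{A\in\mathcal N_I}[A]\ \geq\ \sum_Ip_{|I|}[I].
\end{equation}

\medskip\noindent{\bf Step 3. The pieces are more likely than the whole.}
Let $|I|=\ell$, and let $A\in\mathcal N_I$ have pieces of lengths $\ell_1,\ldots,\ell_r$. We claim that
\begin{equation}\label{key}
p_\ell\leq\prod_{i=1}^r\frac{p_{\ell_i}}{4\ell^3M_\ell}.
\end{equation}
Write $s=s_\ell$ and $g=g_\ell$. As $g<\ell$, we have $g>(1+\delta)\Gamma(s)$. In both cases $r\leq2s^{1/4}$, so $r\log(4\ell^3M_\ell)=O(s^{1/2}\log s)$. For $s_*$ large, it is thus enough to prove that
\begin{equation}\label{slack}
\psi(s)-\sum_{i=1}^r\psi(s_{\ell_i})\geq\frac{\delta}{12}s^{3/4}.
\end{equation}
We may assume that $\psi'\geq1/2$ on $[s_0,\infty)$ and that $s_0^{1/4}\geq2$.

Suppose first that $I$ is active. By Lemma \ref{alt}, $I\setminus A$ has at least $q=\max(r-1,1)$ maximal intervals, each of length at least $g$. Hence $\sum_i\ell_i\leq\ell-qg$. Let $z=\min(s,\sum_is_{\ell_i})$, and write $z=\sum_iz_i$ with $0\leq z_i\leq s_{\ell_i}$. Applying {\bf C2} $r-1$ times,
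$$L(z)\leq\sum_i\ell_i+(r-1)\Gamma(s)\leq\ell-q\left(g-\Gamma(s)\right)\leq\ell-\delta g/2.$$
Therefore $z<s$, that is, $z=\sum_is_{\ell_i}$. By convexity and {\bf C2},
$$\delta g/2\leq L(s)-L(z)\leq(s-z)L'(s)\leq3\ell(s-z)/s,$$
so $s-z\geq\delta sg/(6\ell)\geq\delta s^{3/4}/6$. As $\psi$ is superadditive, the left-hand side of (\ref{slack}) is at least $\psi(s)-\psi(z)\geq(s-z)/2$. This proves (\ref{slack}).

Suppose now that $I$ is not active, so that $g<\ell s^{-1/4}\leq\ell/2$. By {\bf C2}, $L(s/2)\geq(\ell-g)/2$. Since $L(v)/v$ is non-decreasing,
$$L\left(\Big(1+\frac{4g}\ell\Big)\frac s2\right)\geq\Big(1+\frac{4g}\ell\Big)\frac{\ell-g}2\geq\frac{\ell+g}2\geq\lceil\ell/2\rceil.$$
Hence $s_{\ell_i}\leq s/2+2s^{3/4}$ for $i=1,2$, and
$$\psi(s_{\ell_1})+\psi(s_{\ell_2})\leq s+4s^{3/4}-2(s/2)^{4/5}=\psi(s)+4s^{3/4}-(2^{1/5}-1)s^{4/5}.$$
This gives (\ref{slack}) for $s_*$ large.

\medskip\noindent{\bf Step 4. Existence and runs.}
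For $|I|=\ell$ and $A\in\mathcal N_I$ with pieces $A_1,\ldots,A_r$, the measure
$$\nu_{I,A}=\sum_{i=1}^r\frac{p_{|A_i|}}{2\ell^3M_\ell}[A_i]-p_\ell[A]$$
is realizable, by (c) and (\ref{key}). A given interval $J$ is a piece for at most $\ell M_\ell$ pairs $(I,A)$ with $|I|=\ell$. The total mass that the positive parts of the $\nu_{I,A}$ put on $J$ is thus at most $p_{|J|}\sum_{\ell\geq2}(2\ell^2)^{-1}\leq p_{|J|}/2$. With (\ref{pos}), we obtain
$$\nu=\sum_I\sum_{A\in\mathcal N_I}\nu_{I,A}+\nu^+,\qquad\nu^+\geq\frac12\sum_Jp_{|J|}[J].$$
All these sums are locally absolutely convergent, by (\ref{tail}). By (a) and (b), $\nu$ is realized by a random set $S$, and we put $\xi_t=\1_{t\in S}$. This process is stationary, by (\ref{void}).

If $1\leq n\leq L(s)$, then $s_n\leq s$. The part of $S$ that realizes $\nu^+$ contains $\{1,\ldots,n\}$ with probability at least $1-e^{-p_n/2}\geq p_n/4\geq e^{-s}$, which is point 1. Moreover $\P(\xi_0=1)\leq\sum_{A\ni0}|\nu(A)|\leq e^{-(1-\delta)s_0}$, by (\ref{void}) and (\ref{tail}).

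\medskip\noindent{\bf Step 5. Mixing.}
Let $N\geq k\geq1$, $D_-=[-N,0]$, $D_+=[k,N]$ and $D=D_-\cup D_+$. Signed measures on the subsets of $D$ form a commutative algebra for the product $[A][B]=[A\cup B]$. Its unit is $[\emptyset]$, and the total variation norm $\|\cdot\|$ is submultiplicative. The product of two laws is the law of the union of two independent sets. For $D'\subset D$, let
$$\nu_{D'}=\sum_A\nu(A)\left([A\cap D']-[\emptyset]\right).$$
The linear maps $[A]\mapsto\1_{A\cap B=\emptyset}$, for $B\subset D$, are multiplicative and separate points. Applying them, we see from (\ref{void}) that $S\cap D'$ has law $\exp(\nu_{D'})$. So the law of $S\cap D$ equals $\mu\exp(\sigma)$, where $\mu$ is the law obtained by making $S\cap D_-$ and $S\cap D_+$ independent, and
$$\sigma=\nu_D-\nu_{D_-}-\nu_{D_+}=\sum_{I\ \mathrm{active}}p_{|I|}\sum_Aw_I(A)\left([A\cap D]-[A\cap D_-]-[A\cap D_+]+[\emptyset]\right).$$
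The inner sum is zero if $I$ misses $D_-$ or $D_+$. Otherwise $I\supset[0,k]$. If in addition $g_{|I|}<k$, the window $[1,g_{|I|}]$ lies in $I$ and misses $D$, so the inner sum is again zero, by Lemma \ref{alt}. Consequently,
$$\|\sigma\|\leq4\sum_{\ell:\,g_\ell\geq k}\ell M_\ell p_\ell\leq\frac12,\qquad d_{TV}\left(\mu\exp(\sigma),\mu\right)\leq\frac12\left(e^{\|\sigma\|}-1\right)\leq\|\sigma\|.$$
Letting $N\to\infty$, we get $\beta_\xi(k)\leq4\sum_{\ell:\,g_\ell\geq k}\ell M_\ell p_\ell$. We always have $s_\ell>s_0$, and $g_\ell\geq k\geq(1+\delta)\Gamma(s)+2$ forces $s_\ell>s$. Points 2 and 3 now follow from (\ref{tail}).$\square$

\section{Optimality of the rates for a logistic autoregression}\label{s4}
Let $E=\{-1,1\}$ and $F=[1,\infty)$, and consider the model
\begin{equation}\label{logit}
\P\left(Y_t=1\mid X,Y_{t-1},Y_{t-2},\ldots\right)=\frac1{1+\exp(-X_{t-1}Y_{t-1})}.
\end{equation}
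It satisfies the Doeblin condition of \citet{T}, and hence {\bf A2}, with $m=1$, $\eta(x)=2/(1+e^x)$ and $\nu_x$ uniform. The lower bounds below concern the response alone, and they hold even for $\beta$-mixing covariates.

\begin{theo}\label{lower}
Let $Y$ denote the stationary solution of (\ref{logit}).
\begin{enumerate}
\item For every rate $a$, there exist $c>0$ and a stationary process $X$ with $\beta_X(k)\leq a_k$ for all $k\geq1$, such that for all $s\geq\log4$,
$$\alpha_Y(n)\geq ce^{-s}\quad\mbox{as long as}\quad1\leq n\leq cN_a(s).$$
\item For every $\lambda>0$, there exists a stationary process $X$, with exponential moments of all orders and $\beta_X(k)\leq e^{-\lambda k}$ for all $k\geq1$, such that
$$\alpha_Y(n)=\exp\left(-(\lambda+o(1))\frac n{\log_2n}\right).$$
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item By Theorems \ref{upper} and \ref{lower}, a rate $a$ guarantees geometric mixing for all models satisfying {\bf A1-A2} if and only if
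$$\sum_{k\geq1}\frac1{\log(1/a_k)}<\infty.$$
Indeed, $N_a(s)/s\to\infty$ when the series diverges. Even $a_k=e^{-k\log k}$ is not fast enough. The rates $e^{-k(\log k)^{1+\epsilon}}$, under which \citet{BD} prove a large deviation principle, are fast enough.
\item For bounded, centered and geometrically mixing variables, Theorem 1 of \citet{MPR} bounds $\P(|S_n|\geq x)$, where $S_n$ is the partial sum, by $\exp(-cx^2/(n+x\log n\log\log n))$. The process $\xi^{(1)}$ in the proof of point 2 is geometrically $\beta$-mixing, has mean at most $1/2$, and has runs of length $n$ with probability at least $e^{-Cn/\log n}$. Taking $x=n/2$, we see that the factor $\log n\log\log n$ cannot be replaced by $o(\log n)$.
\end{enumerate}

\paragraph{Proof of Theorem \ref{lower}}
We look for $X$ in the form $X_t=1+\log H_t$ with $H_t\geq1$. The uniform law is invariant for every $P_x$, so $\E Y_0=0$ and $\E[Y_0Y_n\mid X]=\prod_{t=0}^{n-1}\tanh(X_t/2)$. For $x\geq1$, we have $-\log\tanh(x/2)\leq2e^{-x}/(1-e^{-2x})\leq e^{1-x}$. Therefore
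\begin{equation}\label{low}
\alpha_Y(n)\geq\P(Y_0=Y_n=1)-\frac14=\frac14\E[Y_0Y_n]\geq\frac14\E\exp\Big(-\sum_{t=1}^n\frac1{H_t}\Big).
\end{equation}

\noindent{\bf Proof of point 2.} Let $b\geq\max(s_*(1/4),1/\lambda)$ be a large constant. For $i\geq1$, let $\delta_i$ be the smallest of the numbers $1/(4j)$, $1\leq j\leq i$, such that $s_*(1/(4j))\leq bi^2$. Then $\delta_i\to0$ and $\delta_i\geq1/(4i)$. Put
$$c_i=\frac{1-3\delta_i}\lambda,\qquad L_i(s)=c_is\max\left\{0,\log_2\frac s{bi^2}\right\},\qquad\Gamma_i(s)=c_is.$$
Condition {\bf C1} holds with $s_0=bi^2$. Condition {\bf C2} follows from the entropy inequality
$$(s+s')\log_2(s+s')\leq s\log_2s+s'\log_2s'+(s+s')$$
and from $1/\log2\leq2$. Let $\xi^{(i)}$, $i\geq1$, be independent processes given by Proposition \ref{runs} with $\delta=\delta_i$.

For $k\geq2$, the number $s=(k-2)/((1+\delta_i)c_i)$ satisfies $(1-2\delta_i)s\geq\lambda(k-2)$. By points 2 and 3 of the proposition,
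$$\beta_{\xi^{(i)}}(k)\leq\exp\left(-(1-\delta_i)\max(s,bi^2)\right)\leq\exp\left(-\lambda(k-2)-bi/4\right).$$
By point 2, the last bound is also valid for $k=1$. For $b$ large, the sum over $i$ is at most $e^{-\lambda k}$.

Set $H_t=\max(1,\sup_ii\,\xi^{(i)}_t)$, so that $\beta_X(k)\leq e^{-\lambda k}$. As $\P(\xi_0^{(i)}=1)\leq e^{-3bi^2/4}$, the variable $H_0$ has moments of all orders, and $X_0$ has exponential moments of all orders. Given $\epsilon>0$ and $n$ large, take $i=\lceil(\log n)^2\rceil$ and $s=(\lambda+\epsilon)n/\log_2n$. Then $L_i(s)\sim(1+\epsilon/\lambda)n$, so $L_i(s)\geq n$, and (\ref{low}) gives $\alpha_Y(n)\geq e^{-s-n/i}/4$. Since $n/i=o(s)$, this is the required lower bound. The upper bound is point 3 of Theorem \ref{upper}.

\medskip\noindent{\bf Proof of point 1.} Whatever $H$ is, (\ref{low}) shows that
\begin{equation}\label{r1}
\alpha_Y(n)\geq e^{-s}/4\quad\mbox{for }n\leq s.
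\end{equation}
If $\Sigma$ is bounded, this is enough and we take $H\equiv1$. From now on, we assume that $\Sigma(s)\to\infty$. We combine two independent mechanisms.

\emph{Single intervals.} Declare each interval of length $\ell$ open with probability $(a_\ell-a_{\ell+1})/(4\ell)$, independently of the others. Let $H^0_t$ be the largest length of an open interval containing $t$, or $1$ if there is none. It is finite by the Borel-Cantelli lemma. The expected number of open intervals containing $[0,k]$ is at most $a_k/4$. If the states of these intervals are resampled when computing $(H^0_t)_{t\geq k}$, this sequence becomes independent of $(H^0_t)_{t\leq0}$. Hence $\beta_{H^0}(k)\leq a_k/2$.

The expected number of open intervals of length at least $2n$ containing $[1,n]$ is at least $a_{2n}/8$. Such an interval therefore exists with probability at least $1-e^{-a_{2n}/8}\geq a_{2n}/16$. For any $H\geq H^0$, (\ref{low}) then gives $\alpha_Y(n)\geq a_{2n}/128$, so that
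\begin{equation}\label{r2}
\alpha_Y(n)\geq e^{-s}/128\quad\mbox{for }n\leq G(s)/2.
\end{equation}

\emph{Long runs.} Choose $t_1\geq\max(240,s_*(1/4))$ with $\Sigma(t_1)\geq1$. Let $t_{i+1}$ be the smallest number of the form $2^jt_i$, $j\geq1$, such that $\Sigma(t_{i+1})\geq2\Sigma(t_i)$. By minimality, $\Sigma(t_{i+1}/2)<2\Sigma(t_i)$. Put
$$h_i=\lceil\Sigma(t_{i+1})\rceil,\qquad J_i=\left\{k\geq12h_i:\ t_i\leq\phi_k<t_{i+1}\right\}.$$
Then
\begin{equation}\label{mass}
h_i\geq\sum_{k\in J_i}\frac1{\phi_k}\geq\frac{\Sigma(t_{i+1})}2-\frac{12h_i}{t_i}\geq\frac{h_i}5.
\end{equation}
Define
$$L_i(s)=\frac1{5h_i}\sum_{k\in J_i}\max\left\{0,\frac s{4\phi_k}-1\right\},\qquad\Gamma_i(s)=\frac1{5h_i}\#\{k\in J_i:4\phi_k<s\}.$$
We have $L_i(s)\leq s/20$, so {\bf C1} holds with $s_0=4\min_{k\in J_i}\phi_k\geq4t_i$. The first inequality of {\bf C2} holds term by term, and $sL_i'(s)=L_i(s)+\Gamma_i(s)$. Apply Proposition \ref{runs} with $\delta=1/4$, and then Lemma \ref{clock} with $h=h_i$. We obtain processes $\tilde\xi^{(i)}$, which we take independent of each other and of $H^0$.

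For all $k$, we have $\beta_{\tilde\xi^{(i)}}(k)\leq3e^{-3s_0/4}\leq3e^{-3t_i}$. If $k<12h_i$, then $\phi_k\leq s_0/4$, and so $\beta_{\tilde\xi^{(i)}}(k)\leq3e^{-3\phi_k}$. If $k\geq12h_i$, then $\Gamma_i(4\phi_k)\leq k/(5h_i)$ and
$$\left\lceil\frac k{2h_i}\right\rceil-1\geq\frac k{4h_i}+2\geq\frac54\Gamma_i(4\phi_k)+2,$$
and so $\beta_{\tilde\xi^{(i)}}(k)\leq e^{-3\phi_k}$. In all cases, $\beta_{\tilde\xi^{(i)}}(k)\leq3e^{-3\max(\phi_k,t_i)}\leq3a_ke^{-2t_i}$, and the sum over $i$ is at most $a_k/2$. Since $\P(\tilde\xi_0^{(i)}=1)\leq e^{-3t_i}$ is summable,
$$H_t=\max\Big(H_t^0,\ \sup_ih_i\tilde\xi_t^{(i)}\Big)$$
is almost surely finite, and $\beta_X(k)\leq a_k$.

Let $s\geq16t_2$, and choose $i$ with $16t_{i+1}\leq s<16t_{i+2}$. For $k\in J_i$, we have $s/(8\phi_k)-1\geq s/(16\phi_k)$. Thus $L_i(s/2)\geq s/400$, by (\ref{mass}). Let $q=\lfloor s/400\rfloor\geq s/800$. By Proposition \ref{runs} and Lemma \ref{clock}, $H_t\geq h_i$ for all $t\in[1,qh_i]$ with probability at least $4^{-q}e^{-s/2}$. So (\ref{low}) gives $\alpha_Y(n)\geq(4e)^{-q}e^{-s/2}/4\geq e^{-s}/4$ for $n\leq qh_i$. As $\Sigma(s/32)\leq\Sigma(t_{i+2}/2)<2h_i$, we obtain
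\begin{equation}\label{r3}
\alpha_Y(n)\geq e^{-s}/4\quad\mbox{for }n\leq s\Sigma(s/32)/1600.
\end{equation}

Finally, $N_a(s)\leq s+32G(s)+s\Sigma(s/32)$. Hence, for $s\geq16t_2$, every $n\leq N_a(s)/2000$ lies in one of the ranges (\ref{r1}), (\ref{r2}), (\ref{r3}). It remains to choose $c\leq1/2000$ with $cN_a(16t_2)<1$, which makes the statement empty for smaller $s$.$\square$

\section{Mixing rates for iterated random maps on a finite set}\label{s5}
Let $E$ be finite and let $(\zeta_t)_{t\in\Z}$ be a stationary process with values in a Polish space. We consider the recursion $Y_t=f_{\zeta_t}(Y_{t-1})$, where the maps $f_z:E\to E$ depend measurably on $z$. As in Section 4 of \citet{T}, we assume that coalescence is possible.

\begin{description}
\item[B1] For some $m\geq1$, the map $f_{\zeta_m}\circ\cdots\circ f_{\zeta_1}$ is constant with positive probability.
\end{description}

\begin{cor}\label{maps}
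Under {\bf B1}, if $\alpha_\zeta(k)\leq a_k$ for a rate $a$, the conclusions of Theorem \ref{upper} hold for $V_t=(\zeta_t,Y_t)$, with $\alpha_\zeta$ in place of $\alpha_X$. The lower bounds of Theorem \ref{lower} are attained within this class of models, with $\beta_\zeta$ in place of $\beta_X$.
\end{cor}

\paragraph{Note.} Propositions 1 to 3 of \citet{T} verify {\bf B1} for multinomial autoregressions, ordinal time series and dynamic multiple choice models with sequentially exogenous covariates. There $\zeta_t=(X_{t-1},\varepsilon_t)$, where $\varepsilon_t$ is the noise. The corollary applies to all these models.

\paragraph{Proof of Corollary \ref{maps}}
Take $X_t=\zeta_{t+1}$, and let $P_x(y,\cdot)$ be the Dirac mass at $f_x(y)$. Then {\bf A2} holds, with $\eta(Z_0)$ the indicator of the event in {\bf B1}. Since $\alpha_{(\zeta,Y)}(n)\leq\alpha_{(X,Y)}(n-1)$, Theorem \ref{upper} applies, with other constants.

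Conversely, (\ref{logit}) is a recursion of this type with $\zeta_t=(X_{t-1},\varepsilon_t)$, where the $\varepsilon_t$ are i.i.d., uniform on $[0,1]$ and independent of $X$. One sets $f_{(x,v)}(y)=1$ if $v\leq P_x(y,\{1\})$, and $f_{(x,v)}(y)=-1$ otherwise. This map is constant when $v\leq1/(1+e^x)$, so {\bf B1} holds, and $\beta_\zeta=\beta_X$.$\square$

\section{Appendix}

\begin{lem}\label{double}
Let $a$ be a rate and let $u:\N\to[0,1]$ be non-increasing, with $u(m)\leq\rho<1$. Suppose that (\ref{two}) holds. There is a constant $C$, depending only on $m$, $\rho$ and $a$, such that for $s\geq\log4$ we have $u(n)\leq2e^{-s}$ as soon as $n\geq s(C+4\Sigma(s))$. If $a_k=O(e^{-\lambda k})$, the same bound holds as soon as $n\geq\lambda^{-1}s\log_2s+C's$, for some constant $C'$.
\end{lem}

\paragraph{Proof of Lemma \ref{double}}
By induction on $j$, (\ref{two}) gives $u(j(m+k))\leq\rho^j+a_{k+1}/(1-\rho)$. Hence $u(n_0)\leq1/8$ for some $n_0$ depending only on $m$, $\rho$ and $a$.

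Let $v_j=\log4+2^{-j}(s-\log4)$, and let $J\geq0$ be the first index with $v_J\leq\log16$. Then $2^J\leq2s$ and $u(n_0)\leq2e^{-v_J}$. Since $v_j=2v_{j+1}-\log4$, the bound $u(n)\leq2e^{-v_{j+1}}$ implies
$$u\left(2n+G(v_j)\right)\leq4e^{-2v_{j+1}}+e^{-v_j}=2e^{-v_j}.$$
Going down from $j=J-1$ to $j=0$, we find that
$$u(n)\leq2e^{-s}\quad\mbox{for}\quad n\geq2^Jn_0+\sum_{j<J}2^jG(v_j).$$
For $j<J$, we have $v_j\leq s$ and $v_j<2^{1-j}s$. So an index $k$ is counted in $G(v_j)$ only if $\phi_k<s$ and $2^j<2s/\phi_k$. Its total contribution to the last sum is at most $4s/\phi_k$, which proves the first claim. In the geometric case, $G(v)\leq v/\lambda+O(1)$, so the sum is at most $Js/\lambda+O(2^J)$, and $J\leq\log_2s+1$.$\square$

\begin{lem}\label{alt}
Let $I$ be an interval of length $\ell$ and let $1\leq g\leq\ell$. Call window any subinterval of $I$ of length $g$, and set
$$w_I=\sum_{\mathcal W}(-1)^{\#\mathcal W}\Big[I\setminus\bigcup_{W\in\mathcal W}W\Big],$$
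where $\mathcal W$ runs over all sets of windows, including the empty one.
\begin{enumerate}
\item If $D\subset\Z$ is disjoint from some window, then $\sum_Aw_I(A)[A\cap D]=0$.
\item We have $w_I(I)=1$ and $w_I(A)\in\{-1,0,1\}$ for all $A$. If $w_I(A)\neq0$, every maximal interval of $I\setminus A$ has length at least $g$. There are at most $(\ell+1)^{2\ell/g}$ such sets $A$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{alt}}
Adding to $\mathcal W$, or removing from it, a window disjoint from $D$ changes the sign of the corresponding term and leaves its trace on $D$ unchanged. This proves point 1.

Call holes the maximal intervals of $I\setminus A$. If $w_I(A)\neq0$, each hole is a union of windows. There are then at most $\ell/g$ holes, and $I$ has fewer than $(\ell+1)^2$ subintervals, counting the empty one. This gives the bound on the number of sets.

The coefficient $w_I(A)$ is the product, over the holes, of the signed number of sets of windows whose union is that hole. For a hole of length $g+j$, such a set contains the first and the last window of the hole, and its consecutive left endpoints differ by at least $1$ and at most $g$. The signed number is therefore the coefficient of $z^j$ in
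$$\sum_{i\geq0}(-1)^{i+1}(z+\cdots+z^g)^i=-\frac{1-z}{1-z^{g+1}},$$
and it belongs to $\{-1,0,1\}$.$\square$

\begin{lem}\label{clock}
Let $\xi$ be a stationary $\{0,1\}$-valued process and let $h\geq1$ be an integer. There is a stationary $\{0,1\}$-valued process $\tilde\xi$ such that
\begin{enumerate}
\item $\P(\tilde\xi_0=1)\leq\P(\xi_0=1)$ and $\beta_{\tilde\xi}(1)\leq\beta_\xi(1)+2\P(\xi_0=1)$;
\item $\beta_{\tilde\xi}(k)\leq\beta_\xi(\lceil k/(2h)\rceil-1)$ for $k>2h$;
\item $\P(\tilde\xi_1=\cdots=\tilde\xi_{qh}=1)\geq4^{-q}\,\P(\xi_1=\cdots=\xi_q=1)$ for $q\geq1$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{clock}}
Let $(B_t)_{t\in\Z}$ be i.i.d.\ Bernoulli variables with parameter $1/(2h)$, independent of $\xi$. Denote by $\cdots<\tau_0\leq0<\tau_1<\cdots$ the times at which $B_t=1$. Set $\iota_0=0$ and $\iota_{j+1}-\iota_j=\lceil(\tau_{j+1}-\tau_j)/(2h)\rceil$. Define $W_{\tau_j}=\xi_{\iota_j}$, and $W_t=0$ at all other times.

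Since $\xi$ is stationary, the conditional law given $B$ of the restriction of $W$ to an interval or a half-line depends only on the restriction of $B$ to that set, in a way that commutes with translations. In particular, $W$ is stationary. If $\tau_j\geq k\geq1$, then $\iota_j\geq k/(2h)$. Hence, given $B$, the law of $((W_t)_{t\leq0},(W_t)_{t\geq k})$ is within distance $\beta_\xi(\lceil k/(2h)\rceil)$ of the product of its marginals. These two conditional marginals are functions of disjoint sets of variables $B_t$, so the expectation of their product is the product of the unconditional marginals. Therefore $\beta_W(k)\leq\beta_\xi(\lceil k/(2h)\rceil)$.

Put $\tilde\xi_t=\max(W_t,W_{t-1},\ldots,W_{t-2h+1})$. Then $\P(\tilde\xi_0=1)\leq2h\,\P(W_0=1)=\P(\xi_0=1)$. For $k>2h$, we have $\beta_{\tilde\xi}(k)\leq\beta_W(k-2h+1)$, which gives point 2. Outside the event $\{\tilde\xi_0=1\}$, the sequence $(\tilde\xi_t)_{t\geq1}$ coincides with a fixed function of $(W_t)_{t\geq1}$. Hence $\beta_{\tilde\xi}(1)\leq\beta_W(1)+2\P(\tilde\xi_0=1)$, which completes point 1.

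Finally, each of the cells $((j-1)h,jh]$, $0\leq j<q$, contains exactly one of the times $\tau_i$ with probability $\frac12(1-\frac1{2h})^{h-1}\geq\frac14$, independently of the other cells. When this happens for all of them, $\tau_j$ lies in the $j$th cell and $\iota_j=j$, for $0\leq j<q$. Moreover, every $t\in(jh,(j+1)h]$ satisfies $1\leq t-\tau_j\leq2h-1$. If in addition $\xi_0=\cdots=\xi_{q-1}=1$, then $\tilde\xi_t=1$ for all $t\in[1,qh]$. This proves point 3.$\square$

\end{document}
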